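\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pd}{pd}
\def\bU{\mathbf U}\def\bT{\mathbf T}\def\bF{\mathbf F}\def\bM{\mathbf M}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\VV{\mathbb V}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cT{\mathcal T}\def\cG{\mathcal G}
\def\cP{\mathcal P}\def\cN{\mathcal N}\def\cM{\mathcal M}\def\fm{\mathfrak m}
\def\DL{\Der_\bU(-\log\Delta)}
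\def\OL{\Omega^1_\bU(\log\Delta)}

\title{Logarithmic forms along discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the hypersurface dual to a smooth projective variety $X$. We show that the logarithmic derivations and the logarithmic $1$-forms of $D$ are computed by one minimal complex of graded free modules and by its dual. The terms are cohomology groups of twisted polyvector fields on $X$. This holds when $X$ is rational homogeneous, and when $X$ has no trisecant lines.

If moreover $\omega_X(1)$ is ample, we obtain the minimal free resolution of the module of logarithmic forms, together with a converse to Saito's freeness theorem. We also resolve this module for the discriminant of forms of any degree $d\ge3$ in any number of variables, and we treat all hyperdeterminants of interior format.
\end{abstract}

\maketitle

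\section*{Introduction}

Let $D=\VV(\Delta)$ be a reduced hypersurface in a complex projective space with coordinate ring $\bU$. Saito \cite{Sa} attached to $D$ two reflexive graded $\bU$-modules, dual to each other: the module $\DL$ of logarithmic derivations and the module $\OL$ of logarithmic $1$-forms. Their graded Betti numbers measure how far $D$ is from being free. The motivating examples were discriminants of versal deformations, which are free (see \cite{Sa,Lo}, and \cite{BEB} for extensions). Their global counterparts are the discriminants of linear systems, that is, the hypersurfaces dual to smooth projective varieties. These include the classical discriminants and the hyperdeterminants, see \cite{GKZ}.

Benedetti, Faenzi and Marchesi \cite{BFM1} proposed to compute the Betti numbers of $\DL$ for dual hypersurfaces by the geometric method of Kempf, Lascoux and Weyman. They did so for adjoint varieties, and in \cite{BFM2} they went on to stable polar representations. Both settings are exceptional. The first needs a vanishing of cohomology which already fails for plane quintics. The second needs a Cartan subspace, which for forms of degree $d\ge 3$ exists only for binary cubics, binary quartics and ternary cubics.

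In this paper we deal with the general situation. We find that it is usually the module of forms, rather than that of derivations, which has a short and explicit resolution.

Let $X$ be a smooth connected projective variety of dimension $n\ge1$ and let $\cL$ be a very ample line bundle on $X$. Set $V=H^0(X,\cL)$ and $\bU=\CC[V]$. We always assume that the dual variety of $X$ is a hypersurface $D=\VV(\Delta)$. Let $\hat\cT_X$ be the affine tangent bundle, and define
\begin{equation}\label{terms}
\cG^p=\wedge^p\hat\cT_X\otimes\cL^{1-p},\qquad
\bT^i=\bigoplus_{\substack{0\le p\le n+1\\ (i,p)\ne(1,0)}}H^{p+i-1}(X,\cG^p)\otimes\bU(-p).
\end{equation}
We need one condition on lines:
\begin{equation}\label{Q}\tag{Q}
\text{every line $\ell$ meeting $X$ in length at least $3$ lies in $X$ and satisfies } H^1(\cN_{\ell/X})=0.
\end{equation}
This is vacuous if $X$ has no trisecant lines. It holds for all rational homogeneous varieties, because they are cut out by quadrics and have globally generated tangent bundle.

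\begin{maintheorem}\label{main:duality}
Assume \eqref{Q}. The modules $\bT^i$ form a minimal graded complex $\bT$. Both $\bT$ and its dual $\bT^\vee$ are exact in negative cohomological degrees, and
\[
\DL\simeq H^0(\bT),\qquad \OL\simeq H^0(\bT^\vee).
\]
\end{maintheorem}

If $\bT$ has no terms of positive degree, it resolves the derivations. This is what happens for adjoint varieties in \cite{BFM1}. If it has no terms of negative degree, then $\bT^\vee$ resolves the forms. The second case is the typical one.

\begin{maintheorem}\label{main:ample}
Assume \eqref{Q} and that $\omega_X\otimes\cL$ is ample. Then $\bT^\vee$ is the minimal graded free resolution of $\OL$. Thus $\Tor_1^\bU(\OL,\CC)_0=0$ and, for $(i,p)\neq(1,0)$,
\[
\Tor_i^\bU(\OL,\CC)_{-p}\simeq H^{p+i-1}(X,\wedge^p\hat\cT_X\otimes\cL^{1-p})^\vee.
\]
Moreover, if $f\in V$ has isolated singularities, then $D$ is free at $f$ if and only if $V$ induces a simultaneous versal deformation of these singularities.
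\end{maintheorem}

The hypotheses hold for every smooth projective variety embedded by a large power of an ample line bundle. In that setting we also resolve the logarithmic $p$-forms, for $p$ in a range which grows with the power, see Theorem \ref{thm:asymptotic}.

For the classical discriminants the answer is completely explicit. Let $f\in\bU[x_0,\ldots,x_n]$ be the generic form of degree $d$. Write $\bM=\bU[x_0,\dots,x_n]/(\partial_0f,\ldots,\partial_nf)$ for its Milnor algebra, and $\bM_\mu$ for the $\bU$-submodule of elements of degree $\mu$ in $x$.

\begin{maintheorem}\label{main:forms}
Let $\Delta$ be the discriminant of forms of degree $d\ge3$ in $n+1$ variables, and set $\mu=nd-2n-2$. Then
\[
\OL\simeq \bU(1)^{(n+1)^2}\oplus\bM_\mu(n+1).
\]
The second summand has a linear resolution whose $i$-th term, for $0\le i\le \mu/(d-1)$, is
\[
\bU(n+1-i)^{\beta_i},\qquad \beta_i=\binom{n+1}{i}\binom{n+\mu-i(d-1)}{n}.
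\]
The form $\omega_s$ attached to $s\in\bM_\mu$ is defined by the identity $s\,\theta(f)=\omega_s(\theta)\Hess(f)$ in $\bM$, for $\theta\in\DL$.
\end{maintheorem}

Finally, consider tensors of format $(k_1+1)\times\cdots\times(k_r+1)$, with $k_1\ge\cdots\ge k_r\ge1$. The hyperdeterminant exists when $k_1\le k_2+\cdots+k_r$. The format is \emph{interior} when this inequality is strict.

\begin{maintheorem}\label{main:tensors}
Let $\Delta$ be a hyperdeterminant of interior format. If the format is $m\times m\times 2$, then $\bT$ is the minimal graded free resolution of $\DL$. In all other cases, $\bT^\vee$ is the minimal graded free resolution of $\OL$.
\end{maintheorem}

We do not determine the Betti numbers of $\DL$ itself when $\bT$ has terms of positive degree. That module has no resolution of length bounded in terms of $n$: by Theorem \ref{thm:asymptotic}, for $n\ge2$ its projective dimension tends to infinity with the polarisation, while that of $\OL$ stays at most $n$.

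The complex $\bT$ is obtained by cancelling one summand from a Cayley--Weyman complex \cite{GKZ,We1}, and its relation with derivations is the idea of \cite{BFM1}. Our main step is to show that the higher cohomology of $\bT$, which rarely vanishes, lives in codimension so high that it does not affect $H^0(\bT^\vee)$. This comes from a description of the singular schemes of hyperplane sections along the largest strata of $D$.

Several earlier results are related to ours. The residues of logarithmic forms are dual to the Jacobian ideal, see \cite{GS}. For $X=\PP^n$, the description of derivations dual to Theorem \ref{main:forms} is a case of Jouanolou's duality for inertia forms \cite{Jo}. Theorem \ref{main:ample} can be seen as an analogue, in positive dimension, of the Steiner resolution of Dolgachev and Kapranov \cite{DK}, where $X$ is a set of points in general position.

In \S\ref{sec:complex} we construct $\bT$. In \S\ref{sec:duality} we prove Theorems \ref{main:duality} and \ref{main:ample}, and in \S\ref{sec:classical} we prove Theorems \ref{main:forms} and \ref{main:tensors}. Forms of higher degree are studied in \S\ref{sec:higher}.

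\section{Logarithmic derivations via the geometric method}\label{sec:complex}

In this section we construct $\bT$ and compute its cohomology. Condition \eqref{Q} is not needed yet.

\subsection{Background and notation}

We work over $\CC$ and set $N=\dim V$. We regard $V$ as the affine space $\Spec\bU$ and write $\hat D\subset V$ for the cone over $D$. A complex of graded free $\bU$-modules is \emph{minimal} if its differentials have no non-zero constant entries.

\subsubsection{Logarithmic modules}

We identify $\Der_\bU$ with $V\otimes\bU$, so that constant vector fields have degree $0$. The submodule $\DL$ consists of the $\theta$ with $\theta(\Delta)\in(\Delta)$. The module $\Omega^p_\bU(\log\Delta)$ consists of the rational $p$-forms $\omega$ such that $\Delta\omega$ and $\Delta\, d\omega$ are regular. By \cite{Sa} these modules are reflexive, and
\[
\OL=\Hom_\bU(\DL,\bU).
\]
We grade $\OL$ by this equality. Wherever $\OL$ is locally free, its $p$-th exterior power is $\Omega^p_\bU(\log\Delta)$.

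\subsubsection{The conormal variety}

Let $\cP$ be the bundle of $1$-jets of $\cL$, so that $\hat\cT_X=\cP^\vee\otimes\cL$. Set $\hat\Omega^p_X=\wedge^p\hat\cT_X^\vee$. We have dual exact sequences
\begin{equation}\label{wedge}
0\to\wedge^{p-1}\cT_X\to\wedge^p\hat\cT_X\to\wedge^p\cT_X\to0,\qquad
0\to\Omega_X^p\to\hat\Omega_X^p\to\Omega_X^{p-1}\to0,
\end{equation}
whose connecting maps are, up to a non-zero scalar, cup products with $c_1(\cL)$.

The \emph{singular scheme} $Z_f\subset X$ of $f\in V$ is the zero scheme of the $1$-jet of $f$. Locally it is defined by $f$ and its partial derivatives. When $Z_f$ is finite, $V$ induces a simultaneous versal deformation of the singularities of $f$ exactly when $V\to H^0(Z_f,\cL)$ is surjective.

The zero scheme $W\subset X\times V$ of the universal $1$-jet is a vector bundle over $X$, and $\dim W=N-1$. The projection $\rho:W\to V$ is proper, with fibres $Z_f$ and image $\hat D$. By biduality \cite[Chapter 1]{GKZ}, for general $f\in\hat D$ the scheme $Z_f$ is one reduced point $x$, and
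\begin{equation}\label{tangent}
T_f\hat D=\{g\in V\mid g(x)=0\}.
\end{equation}
We also write $\cL$ for the pull-back of $\cL$ to $W$, and we denote the restriction map by
\[
e:V\otimes\bU\to H^0(W,\cL).
\]

\subsection{The complex}

\begin{proposition}\label{prop:T}
The modules \eqref{terms} form a minimal graded complex $\bT$, with
\[
H^i(\bT)\simeq\begin{cases}0& i<0,\\ \DL& i=0,\\ \coker(e)& i=1,\\ H^{i-1}(W,\cL)& i\ge2.\end{cases}
\]
\end{proposition}

\begin{proof}
The subbundle $W\subset X\times V$ has quotient $\cP$, and $\wedge^p\cP^\vee\otimes\cL=\cG^p$. By \cite[Theorem 5.1.2]{We2} there is a minimal graded complex $\bF$ with
\[
\bF^i=\bigoplus_pH^{p+i}(X,\cG^p)\otimes\bU(-p),\qquad H^i(\bF)\simeq H^i(W,\cL).
\]
By minimality, the differential vanishes on the summand $H^0(X,\cL)\otimes\bU$ of $\bF^0$, which is therefore a subcomplex. Its part of degree $0$ maps isomorphically onto $H^0(W,\cL)_0=V$. So we may identify it with $V\otimes\bU$ in such a way that the induced map to $H^0(\bF)$ is $e$.

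Set $\bT=(\bF/V\otimes\bU)[-1]$. The long exact sequence of cohomology gives the stated values for $i\neq0$, and $H^0(\bT)\simeq\ker(e)$. As $W$ is integral, a vector field $\theta:V\to V$ lies in $\ker(e)$ if and only if $\theta(f)(x)=0$ for general $(x,f)\in W$. By \eqref{tangent}, this means that $\theta$ is tangent to $\hat D$.
\end{proof}

\section{Logarithmic forms via duality}\label{sec:duality}

To dualise Proposition \ref{prop:T} we must bound the supports of the modules $H^i(\bT)$ for $i>0$. We do this first, and then deduce Theorems \ref{main:duality} and \ref{main:ample}.

\subsection{Singular schemes along large strata}

\begin{lemma}\label{lem:lines}
Assume \eqref{Q}. If a line $\ell$ meets $Z_f$ in length at least $3$, then $\ell\subset Z_f$.
\end{lemma}

\begin{proof}
By \eqref{Q}, the line lies in $X$ and all summands of $\cN_{\ell/X}$ have degree at least $-1$. Restricting jets to $\ell$ gives an exact sequence
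\[
0\to\cN_{\ell/X}^\vee(1)\to\cP|_\ell\to\cO_\ell^2\to0.
\]
Hence $H^0(\cP|_\ell(-3))=0$, and the jet of $f$ vanishes identically on $\ell$.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $\Sigma\subset V$ be an irreducible subvariety and let $f\in\Sigma$ be very general. Then $\gamma^*g=0$ for all $g\in T_f\Sigma$, all $j\ge1$ and all morphisms $\gamma:\Spec\CC[t]/(t^j)\to Z_f$.
\end{lemma}

\begin{proof}
Fix $j$. The pairs $(\gamma,f)$, where $f\in\Sigma$ and $\gamma:\Spec\CC[t]/(t^j)\to X$ factors through $Z_f$, form a scheme of finite type. Stratify it by smooth varieties. By generic smoothness, there is a dense open subset of $\Sigma$ over which each stratum is empty or maps submersively to $\Sigma$. Take $f$ in these open sets for all $j$.

Given $\gamma$ and $g$, there is then a first order deformation $\gamma+\epsilon\gamma'$ on which $f+\epsilon g$ vanishes. In local coordinates, and in a local trivialisation of $\cL$, this gives
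\[
g(\gamma)+\sum_a\gamma_a'\cdot(\partial_af)(\gamma)=0\quad\text{in }\CC[t]/(t^j).
\]
Each $(\partial_af)(\gamma)$ is zero, since $\gamma$ factors through $Z_f$.
\end{proof}

\begin{proposition}\label{prop:support}
Assume \eqref{Q}. For $i\ge1$, the support of $H^i(\bT)$ has codimension at least $i+2$ in $V$.
\end{proposition}

\begin{proof}
Set $s=i-1$ and let $\Sigma$ be an irreducible component of the support. By Proposition \ref{prop:T}, the fibres of $\rho$ over $\Sigma$ are non-empty and have dimension at least $s$.

Suppose that $f$ is any point with $\dim Z_f=s$. Near $f$, the functor $R^s\rho_*$ is right exact on coherent sheaves, so it commutes with restriction to the fibre. Therefore
\begin{equation}\label{fibre}
H^i(\bT)\otimes\CC(f)\simeq\begin{cases}\coker\bigl(V\to H^0(Z_f,\cL)\bigr)& s=0,\\ H^s(Z_f,\cL)& s\ge1.\end{cases}
\end{equation}
The general fibre over $\hat D$ is a reduced point, so $\Sigma\ne\hat D$. Hence $\rho^{-1}(\Sigma)$ has dimension at most $N-2$, and $\Sigma$ has codimension at least $s+2$. We must exclude equality.

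Suppose that $\Sigma$ has codimension $s+2$ and take $f\in\Sigma$ very general. The same count gives $\dim Z_f=s$. The linear forms in $T_f\Sigma$ cut out a linear space $\Lambda\simeq\PP^{s+1}$ in the projective space containing $X$. Let $Z\subset Z_f$ be the union of the primary components of dimension $s$.

We claim that $Z\subset\Lambda$ as schemes. By Lemma \ref{lem:jets} with $j=2$, the embedded tangent spaces of $Z_f$ lie in $\Lambda$. So $Z_f$ has embedding dimension at most $s+1$ everywhere. Near a general point of a component of $Z$, it is therefore analytically isomorphic to a hypersurface $\{y^m=0\}$ in $\CC^s\times\CC$. A function on this hypersurface is zero if it vanishes on all the jets $t\mapsto(z,t)$ modulo $t^m$, with $z$ constant. By Lemma \ref{lem:jets}, every $g\in T_f\Sigma$ thus vanishes on $Z$ at its generic points. As $Z$ has no embedded components, the claim follows.

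So $Z$ is a hypersurface of $\Lambda$, of some degree $a$. A general line of $\Lambda$ is not contained in $Z_f$ and meets it in length at least $a$. Lemma \ref{lem:lines} gives $a\le2$.

If $s=0$, then $Z_f=Z$ has length at most $2$, and $V\to H^0(Z_f,\cL)$ is surjective because $\cL$ is very ample. If $s\ge1$, the kernel of $\cO_{Z_f}\to\cO_Z$ has support of dimension less than $s$, so
\[
H^s(Z_f,\cL)\simeq H^s(Z,\cO_Z(1))\simeq H^{s+1}(\Lambda,\cO_\Lambda(1-a))=0.
\]
In both cases \eqref{fibre} vanishes, which contradicts $f\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:duality}]
The assertions on $\bT$ are in Proposition \ref{prop:T}. Consider the spectral sequence
\[
E_2^{a,-i}=\Ext^a_\bU(H^i(\bT),\bU)\ \Longrightarrow\ H^{a-i}(\bT^\vee).
\]
The terms with $i<0$ are zero. By Proposition \ref{prop:support}, a term with $i\ge1$ is zero unless $a-i\ge2$. So in total degree at most $1$ only the row $i=0$ is present. It follows that $\bT^\vee$ is exact in negative degrees, and that the evaluation map $H^0(\bT^\vee)\to\Hom_\bU(H^0(\bT),\bU)=\OL$ is an isomorphism.
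\end{proof}

\subsection{The minimal resolution}

Let us collect the consequences of the condition
\begin{equation}\label{vanishing}
H^q(X,\cG^p)=0\qquad\text{for all } q\le p-2,
\end{equation}
which says that $\bT^i=0$ for $i<0$. We call a logarithmic form \emph{horizontal} if it vanishes on all logarithmic derivations of degree $1$.

\begin{proposition}\label{prop:resolution}
Assume \eqref{Q} and \eqref{vanishing}.
\begin{enumerate}[label=\roman*)]
\item\label{i} The complex $\bT^\vee$ is the minimal graded free resolution of $\OL$.
\item\label{ii} The module $\OL$ is the direct sum of $H^0(X,\hat\cT_X)^\vee\otimes\bU(1)$ and of the module of horizontal forms. The latter is resolved by the remaining terms of $\bT^\vee$.
\item\label{iii} At a point $f\in\hat D$, the projective dimension of $\OL$ is at most $\dim Z_f+1$. If $Z_f$ is finite, then $\OL$ is free at $f$ if and only if $V\to H^0(Z_f,\cL)$ is surjective.
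\end{enumerate}
\end{proposition}

\begin{proof}
Item \ref{i} follows from Theorem \ref{main:duality}. For \ref{ii}, observe that all generators of $\bT^1$ have degree at least $1$. By minimality, the differential vanishes on $H^0(X,\hat\cT_X)\otimes\bU(-1)\subset\bT^0$. Since $\bT^{-1}=0$, this module is a direct summand of the complex $\bT$. The other generators of $\bT^0$ have degree at least $2$, so it is the submodule of $\DL$ generated in degree $1$. Dualising gives \ref{ii}.

By \ref{i} we have $\Ext^i_\bU(\OL,\bU)\simeq H^i(\bT)$. So the projective dimension at $f$ is the largest $i$ such that $f$ lies in the support of $H^i(\bT)$. Now \ref{iii} follows from Proposition \ref{prop:T} and \eqref{fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:ample}]
It suffices to check \eqref{vanishing}, for $p\ge2$. The bundle $\cM=\omega_X\otimes\cL^{p-1}$ is then ample. By \eqref{wedge}, $\cG^p$ is an extension of the two bundles
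\[
\wedge^b\cT_X\otimes\cL^{1-p}\simeq\Omega_X^{n-b}\otimes\cM^{-1},\qquad b\in\{p-1,p\}.
\]
By the Akizuki--Nakano theorem, their $H^q$ vanishes for $q<b$, hence for $q\le p-2$.
\end{proof}

\begin{example}
Let $X$ be a curve of genus $g\ge2$ and let $\cL$ have degree $\delta\ge2g+2$, so that there are no trisecant lines. We get the resolution
\[
0\to\bU(1)^{4g-3}\to\bU(2)^{\delta+3g-3}\oplus\bU(1)\to\OL\to0.
\]
It gives rank $\delta+1-g=N$ and $\deg\Delta=2\delta+2g-2$, as it should.
\end{example}

\section{Classical discriminants and hyperdeterminants}\label{sec:classical}

Here $X$ is a projective space or a product of projective spaces, so \eqref{Q} holds. The bundle $\omega_X\otimes\cL$ need not be ample, and we check \eqref{vanishing} directly.

\subsection{Discriminants of forms}

Let $X=\PP^n$ and $\cL=\cO(d)$, with $d\ge3$. Write $S=\CC[x_0,\ldots,x_n]$ and $\fm=(x_0,\ldots,x_n)$. The Hessian determinant $\Hess(f)$ has degree $\sigma=(n+1)(d-2)$ in $x$, and $\mu=\sigma-d$. The partial derivatives of $f$ define $W$ in $\PP^n\times V$. Their zero locus in $\CC^{n+1}\times V$ therefore has codimension $n+1$, so they form a regular sequence.

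The next lemma is classical, see \cite{Jo}. We recall the proof.

\begin{lemma}\label{lem:hessian}
The $\bU$-module $H^0_\fm(\bM)_\sigma$ is freely generated by $\Hess(f)$.
\end{lemma}

\begin{proof}
Let $K_\bullet$ be the Koszul resolution of $\bM$. Then $H^0_\fm(\bM)$ is the kernel of $H^{n+1}_\fm(K_{n+1})\to H^{n+1}_\fm(K_n)$. In degree $\sigma$ the source is $\bU(-n-1)$ and the target is zero. By Euler's formula and Cramer's rule, $\fm\Hess(f)=0$ in $\bM$. The class of $\Hess(f)$ has degree $n+1$ in $\bU$, and it is non-zero, as one sees by specialising to the Fermat form. So it is a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:forms}]
We have $\hat\cT_X\simeq\cO(1)^{n+1}$, so $\cG^p$ is a sum of $\binom{n+1}{p}$ copies of $\cO(p-d(p-1))$. For $p\le1$ it has no higher cohomology. For $p\ge2$ the twist is negative, so only $H^n$ can be non-zero. This group contributes to $\bT^i$ with $i=n+1-p\ge0$, and by Serre duality
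\[
H^n(X,\cG^{n+1-i})^\vee\simeq\wedge^i\CC^{n+1}\otimes S_{\mu-i(d-1)}.
\]
Thus \eqref{vanishing} holds. By Proposition \ref{prop:resolution}, we have $\OL\simeq\bU(1)^{(n+1)^2}\oplus\mathbf H$, where the module $\mathbf H$ of horizontal forms has the linear resolution of the statement. If $\mu<0$ there is nothing more to prove, so assume $\mu\ge0$.

If $\theta\in\DL$, then $\theta(f)$ vanishes on $W$, so its class lies in $H^0_\fm(\bM)_d$. By Lemma \ref{lem:hessian}, the identity $s\,\theta(f)=\omega_s(\theta)\Hess(f)$ defines a logarithmic form $\omega_s$ for each $s\in\bM_\mu$. The space of logarithmic derivations of degree $1$ has dimension $(n+1)^2$, so it is spanned by the independent fields $\theta(f)=x_a\partial_bf$. These are zero in $\bM$, hence $\omega_s$ is horizontal. We obtain a graded map
\[
\bM_\mu(n+1)\to\mathbf H,\qquad s\mapsto\omega_s.
\]

This map is non-zero. Indeed, at a smooth form the logarithmic derivations span $V=S_d$. The Milnor algebra of such a form is Gorenstein with socle in degree $\sigma$, so its parts of degrees $\mu$ and $d$ are non-zero and perfectly paired.

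The restriction of our map to $S_\mu$ is thus non-zero. It is $\mathrm{SL}_{n+1}$-equivariant and $S_\mu$ is irreducible, so it is injective. The module $\mathbf H$ is generated by its part of degree $-n-1$, which has dimension $\dim S_\mu$. Hence the map is surjective. Finally, the part of degree $\mu$ of the Koszul resolution of $\bM$ shows that $\bM_\mu(n+1)$ and $\mathbf H$ have the same Hilbert series. So the map is an isomorphism.
\end{proof}

\begin{example}
For quartic surfaces we have $\mu=4$, and the resolution is
\[
0\to\bU(3)^{16}\to\bU(4)^{35}\oplus\bU(1)^{16}\to\OL\to0.
\]
It gives rank $35$ and $\deg\Delta=140+16-48=108$.
\end{example}

\subsection{Hyperdeterminants}

Let $X=\PP^{k_1}\times\cdots\times\PP^{k_r}$ and $\cL=\cO(1,\ldots,1)$, and set $k=k_1$. The format is interior when $n\ge2k+1$, which forces $r\ge3$. By Serre duality, the coefficient of $\bU(-p)$ in $\bT^i$ is dual to
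\begin{equation}\label{serre}
H^j(X,\hat\Omega_X^p\otimes\cM),\qquad j=n+1-p-i,\quad \cM=\cO(m_1,\ldots,m_r),\quad m_a=p-2-k_a.
\end{equation}
The values $p\le1$ contribute only to $\bT^0$, since $\cL$ and $\hat\cT_X$ have no higher cohomology.

\begin{proof}[Proof of Theorem \ref{main:tensors}]
Suppose that \eqref{serre} is non-zero, with $2\le p\le n+1$. By \eqref{wedge} and the K\"unneth formula, there are integers $j_a,b_a$ with $\sum j_a=j$ and $\sum b_a\in\{p-1,p\}$ such that $H^{j_a}(\PP^{k_a},\Omega^{b_a}(m_a))\ne0$ for all $a$. Bott's formula \cite{OSS} leaves three possibilities for each $a$:
\begin{itemize}
\item $m_a>0$, $j_a=0$ and $b_a<m_a$;
\item $m_a=0$ and $j_a=b_a$;
\item $m_a<0$, $j_a=k_a$ and $b_a\ge k_a+m_a+1=p-1$.
\end{itemize}
For $p=2$ all $m_a$ are negative, which gives the contradiction $\sum b_a\ge3$. So $p\ge3$, and at most one $m_a$ is negative.

Assume first that $(k_1,\dots,k_r)\neq(k,k,1)$. We show that $i\ge0$, that is, $j+p\le n+1$. If $p\le k+1$, then $m_1<0$ and $\sum_{a>1}b_a\le1$. Hence $j\le k+1$ and $j+p\le2k+2\le n+1$. If $p\ge k+3$, then all $m_a$ are positive and $j=0$.

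There remains $p=k+2$. Write $X=Y\times Y'$, where $Y$ is the product of the factors of dimension $k$. Then $\cM$ is pulled back from an ample bundle $\cM'$ on $Y'$, and
\[
H^j(X,\Omega^b_X\otimes\cM)\simeq H^{j,j}(Y)\otimes H^0(Y',\Omega_{Y'}^{b-j}\otimes\cM').
\]
In particular $j\le\min(p,\dim Y)$. Suppose that $j+p\ge n+2$. Then $n\le2k+2$. Also $j\ge k+1$, so $Y$ has at least two factors. As $(k,k,1)$ is excluded, we must have $n=2k+2$ and $j=p$. By \eqref{wedge}, the group \eqref{serre} is then
\[
\coker\bigl(H^{p-1,p-1}(Y)\xrightarrow{\ c_1(\cL|_Y)\ }H^{p,p}(Y)\bigr)\otimes H^0(Y',\cM').
\]
This is zero by the hard Lefschetz theorem, because $2(p-1)=n\ge\dim Y$. This contradiction proves \eqref{vanishing}, and Proposition \ref{prop:resolution} applies.

Assume now that $(k_1,\dots,k_r)=(k,k,1)$, so that $n=2k+1$. We show that $i\le0$. The case $p\le k+1$ does not occur, since $m_1$ and $m_2$ would both be negative. Neither does $k+3\le p\le2k+2$, since then $\sum b_a\le2(p-3-k)+1<p-1$. So $p=k+2$ and $j\ge b_1+b_2\ge p-2=k$, which gives $i=k-j\le0$. We conclude by Proposition \ref{prop:T}.
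\end{proof}

\begin{example}
Consider the format $2\times\cdots\times2$ with $n\ge5$ factors. Here $\cM=\cL^{p-3}$. For $p=3$, the group \eqref{serre} is the primitive part of $H^{3,3}(X)$, with $j=3$. For $p=4$ it vanishes, and for $p\ge5$ only $j=0$ occurs. The number $\beta_{i,p}$ of copies of $\bU(p)$ in the $i$-th term of the resolution of $\OL$ is therefore given by
\[
\beta_{0,1}=3n+1,\qquad\beta_{n-5,3}=\binom n3-\binom n2,\qquad
\beta_{n+1-p,\,p}=\sum_{b=p-1}^{p}\binom nb(p-4)^b(p-2)^{n-b}\quad(5\le p\le n+1),
\]
and all other $\beta_{i,p}$ are zero. For $n=6$ this reads
\[
0\to\bU(5)^{153}\to\bU(6)^{832}\oplus\bU(3)^5\to\bU(7)^{729}\oplus\bU(1)^{19}\to\OL\to0.
\]
It gives rank $64$ and the known degree $880$ of this hyperdeterminant.
\end{example}

\section{Forms of higher degree and projective dimension}\label{sec:higher}

We now let the polarisation grow. Resolving $p$-forms by exterior powers of a complex goes back to Lebelt \cite{Le}, and was used for arrangements in \cite{MS}. We write $\wedge^p(\bT^\vee)$ for the antisymmetric part of the complex $(\bT^\vee)^{\otimes p}$, with the usual sign rule.

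\begin{theorem}\label{thm:asymptotic}
Let $X$ be a smooth connected projective variety of dimension $n\ge2$, let $\mathcal A$ be an ample line bundle on $X$, and fix $c\ge n+2$. For $\cL=\mathcal A^d$ with $d$ large enough, the following hold.
\begin{enumerate}[label=\roman*)]
\item\label{a1} If $p\ge1$ and $pn+2\le c$, then $\wedge^p(\bT^\vee)$ is the minimal graded free resolution of $\Omega^p_\bU(\log\Delta)$.
\item\label{a2} We have $\pd\OL\le n$ and $\pd\DL\ge c-n-1$.
\end{enumerate}
\end{theorem}

The proof rests on the following form of Tougeron's theorem that non-isolated singularities have infinite codimension \cite{To}.

\begin{lemma}\label{lem:versal}
For $d\gg0$ there is a closed subset $\Sigma\subset V$ of codimension at least $c$ such that, for $f\notin\Sigma$, the scheme $Z_f$ is finite and $V\to H^0(Z_f,\cL)$ is surjective.
\end{lemma}

\begin{proof}
Let $(R,\fm)$ be the ring of power series in $n$ variables. Let $B_r\subset R/\fm^{r+2}$ be the set of jets $g$ such that $(g,\partial_1g,\ldots,\partial_ng)+\fm^{r+1}$ has colength greater than $r$. It is closed, and invariant under coordinate changes and multiplication by units. If $g\notin B_r$, then $\fm^r\subset(g,\partial_1g,\ldots,\partial_ng)$ by Nakayama's lemma.

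For $r'\ge r$, the set $B_{r'}$ lies in the preimage of $B_r$. Every jet extends to a series with at most an isolated singularity, so for $r'\gg r$ the set $B_{r'}$ contains no component of that preimage. Thus the codimension of $B_r$ tends to infinity. Fix $r$ such that it is at least $c+n$.

For $d\gg0$, the space $V$ surjects onto the jets of order $r+1$ at any $c$ distinct points. The sections having a jet in $B_r$ at some point then form a set of codimension at least $c$. The sections with at least $c$ singular points form a set of codimension at least $c(n+1)-cn=c$. Let $\Sigma$ be the closure of the union of these two sets. For $f\notin\Sigma$, the scheme $Z_f$ is supported at fewer than $c$ points, and its ideal contains $\fm^r$ at each of them. So $V$ surjects onto $H^0(Z_f,\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
For $d\gg0$ the variety $X$ has no trisecant lines, its dual is a hypersurface, $\omega_X\otimes\cL$ is ample and $\cL$ has no higher cohomology. By Theorem \ref{main:ample}, the complex $\bT^\vee$ resolves $\OL$. Only values $p\ge1$ occur in \eqref{terms}, so its length is at most $n$. By Proposition \ref{prop:resolution}, the module $\OL$ is locally free outside the set $\Sigma$ of Lemma \ref{lem:versal}.

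The complex $\wedge^p(\bT^\vee)$ is minimal, has length at most $pn$, and is acyclic outside $\Sigma$. Since $pn<c$, it is acyclic by the acyclicity lemma \cite{PS}. So it resolves $\wedge^p\OL$. This module is locally free outside $\Sigma$, and has depth at least $c-pn\ge2$ at each prime in $\Sigma$. It is therefore reflexive. It agrees with the reflexive module $\Omega^p_\bU(\log\Delta)$ outside $\Sigma$, hence everywhere. This proves \ref{a1}.

For $d\gg0$ we have
\[
0\ne H^0(X,\omega_X^2\otimes\cL^{n-1})\subset H^0(X,\hat\Omega^n_X\otimes\omega_X\otimes\cL^{n-1})\simeq H^n(X,\cG^n)^\vee.
\]
So $\bT^1\ne0$, and $\OL$ is not free. Localise at a minimal prime of its non-free locus. This prime has height $h\ge c$. The modules $H^i(\bT)=\Ext^i_\bU(\OL,\bU)$ with $i\ge1$ now have finite length and are not all zero. Let $j\le n$ be the least $i\geq1$ for which $H^i(\bT)\neq0$. We have an exact sequence
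\[
0\to\DL\to\bT^0\to\cdots\to\bT^j\to C\to0,
\]
where $C$ contains $H^j(\bT)$. Hence $C$ has depth zero and projective dimension $h$. The localisation of $\DL$ therefore has projective dimension $h-j-1\ge c-n-1$, which proves \ref{a2}.
\end{proof}

\end{document}
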